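\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rF}{\mathscr{F}}

\title{Perturbed Brownian motion above a moving boundary:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a Brownian motion $B$, constants $x\ge0$ and $\nu<1$, and a continuous boundary $b$ of locally finite variation with $b(0)=0$, consider the equation
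\[
 W_t=(1-\nu)x+B_t+\nu\sup_{s\le t}W_s+\frac12L^0_t(W-b),\qquad W_t\ge b(t).
\]
Wang \cite{Wang} proved that it has a pathwise unique strong solution if $b$ rises by $o(\sqrt h)$ over intervals of length $h$, locally uniformly. We give a short, self-contained proof. Approximate solutions are built from cycles that are cut off at a deadline, and a single negative moment of the gap between the maximum and the boundary takes the place of all earlier estimates on corner avoidance and on the number of round-trips. The proof also allows rises of size $\delta\sqrt h$ for small $\delta$, and shows that the underlying Skorokhod problem has only one solution for almost every Brownian path.
\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion with respect to a filtration $(\rF_t)_{t\ge0}$ satisfying the usual conditions. Fix $\nu<1$ and a continuous function $b:[0,\infty)\to\bR$ with $b(0)=0$. When $b$ has locally finite variation, the perturbed Brownian motion reflected at $b$ and started from $x\ge0$ is defined by the equation
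\begin{equation}\label{eq:main}
 W_t=(1-\nu)x+B_t+\nu M_t(W)+\frac12L^0_t(W-b),\qquad W_t\ge b(t),\qquad t\ge0.
\end{equation}
Here $M_t(W):=\sup_{0\le s\le t}W_s$, and $L^0_t(U):=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\int_0^t\ind_{[0,\varepsilon)}(U_s)\,\dd\langle U\rangle_s$ is the local time at zero of a continuous semimartingale $U$.

For $b\equiv0$ and $x=0$, the equation was solved by Le Gall and Yor \cite{LeGallYor} when $\nu<1/2$, and by Chaumont and Doney \cite{ChaumontDoney} and Davis \cite{Davis} when $1/2\le\nu<1$. Related perturbed processes are studied in \cite{PermanWerner,DoneyZhang}. The moving boundary was introduced by Wang \cite{Wang}, who also wrote \eqref{eq:main} as a Skorokhod problem in the quadrant. We shall work with that problem throughout, started from an arbitrary point $(x,y)\in[0,\infty)^2$. Put
\[
 a:=\frac{\nu}{1-\nu}\in(-1,\infty).
\]
A \emph{solution from $(x,y)$} is a pair $(K,V)$ of continuous nondecreasing functions, vanishing at $0$, such that
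\begin{equation}\label{eq:SP}
\begin{aligned}
 X&:=x+B-b+K+aV\ge0, &\qquad &\dd K\text{ is carried by }\{X=0\},\\
 Y&:=y-B-K+V\ge0, & &\dd V\text{ is carried by }\{Y=0\}.
\end{aligned}
\end{equation}
This definition makes sense for each fixed path of $B$. Equation \eqref{eq:main} corresponds to $y=0$, $X=W-b$ and $Y=M(W)-W$.

If $\nu<1/2$, then $|a|<1$ and \eqref{eq:SP} is solved by a classical contraction argument \cite{HarrisonReiman,Williams}. If $a>1$, an example of Mandelbaum, presented in \cite{Bass}, shows that the same directions of reflection admit two solutions for some continuous planar driving path. Properties of the driving path must therefore enter the proof.

\bigskip

Our aim is to give a simple proof of the main theorem of \cite{Wang}. For $T,h>0$, let
\[
 \omega^+_{b,T}(h):=\sup\bigl\{(b(t)-b(s))^+:\ 0\le s<t\le T,\ t-s\le h\bigr\}.
\]

\begin{theorem}[{Wang \cite[Theorem 1.1]{Wang}}]\label{thm:main}
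Assume that $b$ has locally finite variation and that
\begin{equation}\label{eq:PB}\tag{PB}
 \lim_{h\downarrow0}\frac{\omega^+_{b,T}(h)}{\sqrt h}=0\qquad\text{for all }T>0.
\end{equation}
For all $x\ge0$ and $\nu<1$, equation \eqref{eq:main} has a strong solution, and pathwise uniqueness holds.
\end{theorem}

We deduce it from the next statement, in which $b$ need not have finite variation.

\begin{theorem}\label{thm:SP}
For each $\nu<1$ there is $\delta>0$ with the following property. Assume that
\begin{equation}\label{eq:PBd}
 \limsup_{h\downarrow0}\frac{\omega^+_{b,T}(h)}{\sqrt h}<\delta\qquad\text{for all }T>0,
\end{equation}
and let $x,y\ge0$ be $\rF_0$-measurable. Then \eqref{eq:SP} has an adapted solution from $(x,y)$ on $[0,\infty)$. Outside a single null set, every solution from $(x,y)$ on any interval $[0,T]$ is a restriction of this one.
\end{theorem}

Our proof of Theorem~\ref{thm:main} also uses only \eqref{eq:PBd} in place of \eqref{eq:PB}. It thus covers $b(t)=c\sqrt t$ for $0<c<\delta$, which \eqref{eq:PB} excludes. Some restriction on $b$ is necessary for \eqref{eq:main} to be solvable, by the counterexample in \cite[Theorem 1.2]{Wang}, which we do not revisit.

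Call $F:=X+Y$ the \emph{width}. For $\nu\ge1/2$, the proof in \cite{Wang}, which is the only one we know, has four parts. A gambler's ruin estimate keeps the width away from zero. A study of the crossings of two solutions bounds their distance in terms of the number of round-trips between $\{X=0\}$ and $\{Y=0\}$. That number is shown to be logarithmic in the initial width, which requires a tightness result and a separate treatment of long round-trips. Finally, the Brownian path is modified near time zero to produce a Cauchy sequence.

The main change here is that we do not wait for a round-trip to finish. A \emph{cycle} that starts with width $r$ is stopped after time $Qr^2$ at the latest, where $Q$ is a large constant. The boundary rises by only a small fraction of $r$ in that time, so the width stays positive for a deterministic reason. Reaching the deadline does no harm, because the width is then typically at least of order $\sqrt Q\,r$. We prove that each cycle
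\begin{itemize}
\item multiplies a bound on the distance to any solution started below by at most $a^2$;
\item multiplies the expectation of $F^{-1/4}$ by at most $\frac9{10}(a^2)^{-1/4}$.
\end{itemize}
So the width grows faster than the error. Consequently, $n$ cycles started from $(x+a^{-2n}/n,\,y)$ last for a time that tends to infinity, and stay within $a/n$ of every solution from $(x,y)$. Existence, adaptedness and uniqueness follow together, with no distinction between $x=0$ and $x>0$.

\bigskip

Section~\ref{sec:positive} defines the cycles and relates $K$ to the local time. The two estimates above are proved in Sections~\ref{sec:comparison} and~\ref{sec:moment}, and the theorems in Section~\ref{sec:proof}. We use only textbook facts on Brownian motion and stochastic calculus, all found in \cite{RevuzYor}.

\paragraph{Attribution}
The plan of weighing an error factor $a^2$ per round-trip against the growth of the maximum is due to Chaumont and Doney \cite{ChaumontDoney}. Proposition~\ref{prop:comparison} is a variant of their Lemma~3 and of \cite[Proposition 3.1]{Wang}, with a different proof. Constructing a solution by alternating two one-dimensional reflections goes back to \cite{LeGallYor}. The comparison of $b$ with a constant over a window of length $Qr^2$ appears in \cite[Lemma 4.4]{Wang}. Proposition~\ref{prop:local-time} and its proof are those of \cite[Proposition 2.7]{Wang}, and are included to keep the paper self-contained. The local martingale in Section~\ref{sec:moment} is of the kind introduced by Az\'ema and Yor \cite{AzemaYor}.

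\section{Solution from a positive width}\label{sec:positive}

For a continuous function $f$, write $S_t(f):=\sup_{0\le s\le t}f_s^+$. Skorokhod's lemma \cite[Lemma VI.2.1]{RevuzYor} states that, if $f_0\ge0$, then $k=S(-f)$ is the only continuous nondecreasing function such that $k_0=0$, $f+k\ge0$ and $\dd k$ is carried by $\{f+k=0\}$. Hence a continuous pair $(K,V)$ vanishing at $0$ solves \eqref{eq:SP} if and only if
\begin{equation}\label{eq:fixed}
 K=S(b-x-B-aV),\qquad V=S(B+K-y).
\end{equation}
We have $S(f)\le S(g)+S(f-g)$, and $S(f-g)$ is nonnegative and nondecreasing. Therefore
\begin{equation}\label{eq:one-sided}
 S\bigl(S(f)-S(g)\bigr)\le S(f-g).
\end{equation}
In particular, $S$ is $1$-Lipschitz for the uniform norm on each interval $[0,T]$.

Adding the two lines of \eqref{eq:SP}, we find that the width is
\begin{equation}\label{eq:width}
 F=X+Y=x+y+(1+a)V-b.
\end{equation}
If $a\ge0$, then \eqref{eq:fixed} gives $K\le S(b-B)$ and $V\le S(B)+K$. Every solution then satisfies
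\begin{equation}\label{eq:apriori}
 F\le x+y+\Lambda,\qquad\text{where }\Lambda:=(1+a)\bigl(S(B)+S(b-B)\bigr)+S(-b).
\end{equation}

\medskip

We now define the cycles. Let $a\ge1$, fix $Q>0$ and $\eta\in(0,1)$, to be chosen in Section~\ref{sec:moment}, and put $\delta:=\eta/\sqrt Q$. Assume that $x+y\ge\varepsilon$ for a constant $\varepsilon>0$, and that $b$ satisfies the global bound
\begin{equation}\label{eq:global}
 b(t)-b(s)\le\delta\sqrt{t-s},\qquad 0\le s\le t<\infty.
\end{equation}
Set $\sigma_0:=0$. Suppose that an adapted solution has been built up to a finite stopping time $\sigma_j$, and that $r:=F_{\sigma_j}>0$. The \emph{deadline} is the stopping time $D_j:=\sigma_j+Qr^2$. The next cycle consists of two phases, either of which may have length zero.
\begin{enumerate}[(i)]
\item Keep $V$ constant and define $K$ by the first equation in \eqref{eq:fixed}, until
\[
 \tau_j:=D_j\wedge\inf\{t\ge\sigma_j:Y_t=0\}.
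\]
\item Then keep $K$ constant and define $V$ by the second equation in \eqref{eq:fixed}, until
\[
 \sigma_{j+1}:=D_j\wedge\inf\{t\ge\tau_j:X_t=0\}.
\]
\end{enumerate}
In each phase, one line of \eqref{eq:SP} holds by Skorokhod's lemma. The other holds because its regulator is constant and the phase ends before its coordinate can become negative. This gives an adapted solution on $[0,\sigma_{j+1}]$. By \eqref{eq:global},
\begin{equation}\label{eq:rise}
 b(t)-b(s)\le\eta r,\qquad \sigma_j\le s\le t\le D_j,
\end{equation}
and so, by \eqref{eq:width},
\begin{equation}\label{eq:G}
 F_t\ge G_t:=(1-\eta)r+(1+a)(V_t-V_{\sigma_j})\ge(1-\eta)r,\qquad \sigma_j\le t\le\sigma_{j+1}.
\end{equation}
Thus $F_{\sigma_j}\ge(1-\eta)^j\varepsilon>0$ for all $j$, and any finite number of cycles can be performed.

\medskip

The last result of this section, valid for all $\nu<1$, is the only one that needs $b$ to have finite variation.

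\begin{proposition}\label{prop:local-time}
Suppose that $b$ has locally finite variation and that $\omega^+_{b,T}(h)=O(\sqrt h)$ as $h\downarrow0$, for all $T$. Then every adapted solution of \eqref{eq:SP} on $[0,\infty)$ satisfies $K=\frac12L^0(X)$ almost surely.
\end{proposition}

\begin{proof}
Fix $t>0$ and suppose that $X_t=0$. For all $s<t$ close to $t$,
\[
 (1+a)(V_t-V_s)\le(b(t)-b(s))^+.
\]
Indeed, if $Y_t>0$ the left side vanishes, and if $Y_t=0$ the inequality follows from $F_t=0\le F_s$ and \eqref{eq:width}. Since $X_t\le X_s$, $K_t\ge K_s$ and $a/(1+a)=\nu$, we get
\[
 B_t-B_s\le b(t)-b(s)-a(V_t-V_s)\le(1+|\nu|)(b(t)-b(s))^+=O(\sqrt{t-s})\qquad\text{as }s\uparrow t.
\]
This has probability zero, by the law of the iterated logarithm for the Brownian motion $(B_t-B_{t-h})_{0\le h\le t}$. So $\bP(X_t=0)=0$ for each $t>0$. By Fubini's theorem, the set $\{X=0\}$ is almost surely null for both $\dd t$ and $|\dd b|$. In particular $\int\ind_{\{X=0\}}\dd B$ has zero quadratic variation, and vanishes.

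For a nonnegative continuous semimartingale $U$, Tanaka's formula \cite[Theorem VI.1.2]{RevuzYor} reads
\begin{equation}\label{eq:tanaka}
 \frac12L^0_t(U)=\int_0^t\ind_{\{U_s=0\}}\,\dd U_s.
\end{equation}
The width has finite variation, hence zero local time, so $\ind_{\{F=0\}}\dd F=0$. As $\dd V$ is carried by $\{Y=0\}$ and $\{F=0\}=\{X=Y=0\}$, it follows that
\[
 (1+a)\ind_{\{X=0\}}\dd V=(1+a)\ind_{\{F=0\}}\dd V=\ind_{\{F=0\}}\dd b=0.
\]
Now take $U=X$ in \eqref{eq:tanaka}. The terms in $\dd B$, $\dd b$ and $\dd V$ vanish, and what remains is $K_t$.
\end{proof}

\section{Distance between two solutions}\label{sec:comparison}

The following estimate is deterministic. It restricts the oscillations of only one of the two solutions, and it requires neither width to be positive.

\begin{proposition}\label{prop:comparison}
Let $a\ge1$ and $d\ge0$. Let $(K,V)$ and $(K',V')$ solve \eqref{eq:SP} on $[0,T]$ from $(x+d,y)$ and $(x,y)$ respectively, with the same $B$ and $b$. Suppose that there are times
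\[
 0=t_0\le s_0\le t_1\le\dots\le s_{n-1}\le t_n=T
\]
such that $V$ is constant on each $[t_j,s_j]$ and $K$ is constant on each $[s_j,t_{j+1}]$. Then
\[
 |K-K'|\vee|V-V'|\le a^{2n+1}d\qquad\text{on }[0,T].
\]
\end{proposition}

\begin{proof}
Applying \eqref{eq:one-sided} to \eqref{eq:fixed}, we obtain
\begin{align}
 S(V'-V)&\le S(K'-K)\le S\bigl(a(V-V')+d\bigr),\label{eq:chain1}\\
 S(V-V')&\le S(K-K')\le S\bigl(a(V'-V)-d\bigr).\label{eq:chain2}
\end{align}
Put $p:=d+S(V-V')$ and $q:=d+S(K-K')$. Since $a\ge1$, all terms in \eqref{eq:chain1} are at most $ap$. Adding $d$ to \eqref{eq:chain2} then gives
\[
 p\le q\le\max\{d,\,aS(V'-V)\}\le a^2p.
\]
On an interval where $V$ is constant, $V-V'$ is nonincreasing, so $p$ is constant. Likewise, $q$ is constant on an interval where $K$ is constant. Hence
\[
 q(t_{j+1})=q(s_j)\le a^2p(s_j)=a^2p(t_j)\le a^2q(t_j).
\]
As $q(0)=d$, this yields $q(T)\le a^{2n}d$. Finally, each of the four functions $S(\pm(K-K'))$ and $S(\pm(V-V'))$ is at most $aq$.
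\end{proof}

\section{A negative moment of the width}\label{sec:moment}

We now choose the parameters of the cycles.

\begin{proposition}\label{prop:moment}
Let $a\ge1$. There are $Q>0$ and $\eta\in(0,1)$, depending only on $a$, such that the construction of Section~\ref{sec:positive} satisfies
\begin{equation}\label{eq:moment}
 \bE\bigl[F_{\sigma_{j+1}}^{-1/4}\bigm|\rF_{\sigma_j}\bigr]\le\frac{9}{10\sqrt a}\,F_{\sigma_j}^{-1/4},\qquad j\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Write $\sigma,\tau,\sigma',D$ for $\sigma_j,\tau_j,\sigma_{j+1},D_j$, and put $r:=F_\sigma$ and $g:=(1-\eta)r$. We consider separately the two ways in which the cycle can end.

\smallskip
\emph{The cycle ends before the deadline.} With $G$ as in \eqref{eq:G}, define
\[
 Z_t:=G_t^{-1/4}+\frac{1+a}{4}\,G_t^{-5/4}\,Y_t,\qquad \tau\le t\le\sigma'.
\]
On this interval we have $\dd G=(1+a)\dd V$, $\dd Y=\dd V-\dd B$ and $Y\dd V=0$. The terms in $\dd V$ therefore cancel in the product rule, leaving
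\[
 \dd Z=-\frac{1+a}{4}\,G^{-5/4}\,\dd B.
\]
Let $A:=\{Y_\tau=0\}\in\rF_\tau$. Since $V_\tau=V_\sigma$, we have $Z_\tau=g^{-1/4}$ on $A$. A nonnegative local martingale is a supermartingale, so $\bE[Z_{\sigma'}\ind_A\mid\rF_\tau]\le g^{-1/4}$.

If $\sigma'<D$, then $A$ occurs and $X_{\sigma'}=0$. In that case $Y_{\sigma'}=F_{\sigma'}\ge G_{\sigma'}$, whence
\[
 Z_{\sigma'}\ge\frac{5+a}{4}\,G_{\sigma'}^{-1/4}\ge\frac{5+a}{4}\,F_{\sigma'}^{-1/4}.
\]
Therefore
\begin{equation}\label{eq:early}
 \bE\bigl[F_{\sigma'}^{-1/4}\ind_{\{\sigma'<D\}}\bigm|\rF_\sigma\bigr]\le\frac{4}{5+a}\,g^{-1/4}.
\end{equation}

\emph{The cycle ends at the deadline.} Put $\xi:=B_D-\min_{\sigma\le s\le D}B_s$. Given $\rF_\sigma$, this variable has the law of $\sqrt Q\,r\,|N|$ with $N$ standard normal, by the strong Markov property, time reversal and the reflection principle.

Suppose that $\sigma'=D$. Since $K+aV$ is nondecreasing, \eqref{eq:SP} and \eqref{eq:rise} give, for all $s\in[\sigma,D]$,
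\[
 F_D\ge X_D\ge X_D-X_s\ge B_D-B_s-\eta r.
\]
Also $r\le F_D/(1-\eta)$ by \eqref{eq:G}. Hence $\xi\le F_D+\eta r\le F_D/(1-\eta)$, and so
\begin{equation}\label{eq:late}
 \bE\bigl[F_{\sigma'}^{-1/4}\ind_{\{\sigma'=D\}}\bigm|\rF_\sigma\bigr]\le c\,Q^{-1/8}g^{-1/4},\qquad\text{where }c:=\bE\bigl[|N|^{-1/4}\bigr]<\infty.
\end{equation}

Adding \eqref{eq:early} and \eqref{eq:late}, and using $5+a\ge2\sqrt{5a}$, we get
\[
 \bE\bigl[F_{\sigma'}^{-1/4}\bigm|\rF_\sigma\bigr]\le(1-\eta)^{-1/4}\Bigl(\frac{2}{\sqrt{5a}}+c\,Q^{-1/8}\Bigr)r^{-1/4}.
\]
Since $2/\sqrt5<9/10$, this proves \eqref{eq:moment} for $Q$ large and $\eta$ small.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:SP}}\label{sec:proof}

We begin with Theorem~\ref{thm:SP}. If $\nu<1/2$, then $|a|<1$ and the map
\[
 V\longmapsto S\bigl(B+S(b-x-B-aV)-y\bigr)
\]
is a contraction on the space of continuous functions on $[0,T]$ that vanish at $0$. So \eqref{eq:fixed} has exactly one solution for every path and every $T$. It is adapted, because the iterates started from $V=0$ are. In this case any $\delta$ will do.

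In the next two subsections we assume $\nu\ge1/2$, that is, $a\ge1$. We take $Q$ and $\eta$ from Proposition~\ref{prop:moment} and set $\delta=\eta/\sqrt Q$.

\subsection{Existence, adaptedness and uniqueness under the global bound}\label{sec:global}

Assume \eqref{eq:global}. For $n\ge1$, put $\varepsilon_n:=a^{-2n}/n$. Let $(K^n,V^n)$ be the solution obtained by running $n$ cycles from $(x+\varepsilon_n,y)$. Denote its width by $F^n$ and the end of its last cycle by $T_n$. Iterating \eqref{eq:moment} gives
\[
 \bE\bigl[(F^n_{T_n})^{-1/4}\bigr]\le\Bigl(\frac{9}{10\sqrt a}\Bigr)^n\varepsilon_n^{-1/4}=\Bigl(\frac9{10}\Bigr)^nn^{1/4}.
\]
The right side is summable, so $F^n_{T_n}\to\infty$ almost surely. By \eqref{eq:apriori}, we have $F^n_{T_n}\le x+y+1+\Lambda_{T_n}$, where $\Lambda$ is finite, nondecreasing and the same for all $n$. Hence the event $\Omega_0:=\{T_n\to\infty\}$ has probability one.

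Fix a sample point in $\Omega_0$ and $T>0$, and take $n$ so large that $T_m\ge T$ for all $m\ge n$. The hypothesis of Proposition~\ref{prop:comparison} holds for $(K^n,V^n)$, with $t_j=\sigma_j\wedge T$ and $s_j=\tau_j\wedge T$. So every solution $(K',V')$ on $[0,T]$ from a point $(x',y)$ with $x\le x'\le x+\varepsilon_n$ satisfies
\begin{equation}\label{eq:error}
 |K^n-K'|\vee|V^n-V'|\le a^{2n+1}\varepsilon_n=\frac an\qquad\text{on }[0,T].
\end{equation}

Taking $(K',V')=(K^m,V^m)$ with $m\ge n$ shows that the sequence $(K^n,V^n)$ converges uniformly on compact intervals. By the continuity of $S$, its limit $(K,V)$ satisfies \eqref{eq:fixed}, and so is a solution from $(x,y)$. It is adapted, since $(K_t,V_t)$ is the almost sure limit of the $\rF_t$-measurable pairs $(K^n_{t\wedge T_n},V^n_{t\wedge T_n})$.

If $(K',V')$ is any solution from $(x,y)$ on $[0,T]$, then letting $n\to\infty$ in \eqref{eq:error} gives $(K',V')=(K,V)$ on $[0,T]$. This proves Theorem~\ref{thm:SP} under \eqref{eq:global}.

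\subsection{Localization}

Now assume only \eqref{eq:PBd}, and fix an integer $T\ge1$. Choose an integer $\ell$ so large that, with $h:=T/\ell$, we have $\omega^+_{b,T}(u)\le\delta\sqrt u$ for all $u\le h$. Then each of the boundaries
\[
 b_i(u):=b\bigl(ih+(u\wedge h)\bigr)-b(ih),\qquad 0\le i<\ell,
\]
satisfies \eqref{eq:global}. To extend a solution of \eqref{eq:SP} beyond time $ih$, by a duration at most $h$, is to solve \eqref{eq:SP} with boundary $b_i$, Brownian motion $B_{ih+\cdot}-B_{ih}$ and initial point $(X_{ih},Y_{ih})$. We apply Section~\ref{sec:global} in the filtration $(\rF_{ih+u})_{u\ge0}$, for $i=0,\dots,\ell-1$ in turn. This gives an adapted solution on $[0,T]$. Off the union of the $\ell$ exceptional sets, any other solution agrees with it on the first interval, hence on the second, and so on for as long as both are defined. By this uniqueness, the solutions obtained for different integers $T$ are consistent. Theorem~\ref{thm:SP} is proved. \qed

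\subsection{Return to the perturbed equation}

Let $\nu<1$ and $x\ge0$. Suppose that $b$ has locally finite variation and satisfies \eqref{eq:PBd}, as it does under \eqref{eq:PB}.

For existence, apply Theorem~\ref{thm:SP} in the augmented natural filtration of $B$. Let $(K,V)$ be the solution from $(x,0)$, and put $W:=X+b$, so that $W_0=x$. By \eqref{eq:width}, we have $Y=x-W+(1+a)V$, and Skorokhod's lemma gives
\[
 (1+a)V=S(W-x)=M(W)-x.
\]
Thus $aV=\nu(M(W)-x)$, and the first line of \eqref{eq:SP} becomes
\[
 W=(1-\nu)x+B+\nu M(W)+K,\qquad W\ge b.
\]
Proposition~\ref{prop:local-time} gives $K=\frac12L^0(W-b)$. So $W$ is a strong solution of \eqref{eq:main}.

For uniqueness, let $W'$ be any solution of \eqref{eq:main} driven by $B$. At time $0$ the equation forces $W'_0=x$. Put
\[
 K':=\frac12L^0(W'-b),\qquad V':=(1-\nu)\bigl(M(W')-x\bigr).
\]
With $y=0$, the corresponding processes in \eqref{eq:SP} are $X'=W'-b\ge0$ and $Y'=M(W')-W'\ge0$. The local time increases only on $\{X'=0\}$, and the maximum increases only on $\{Y'=0\}$. So $(K',V')$ is a solution from $(x,0)$, and it equals $(K,V)$ almost surely by Theorem~\ref{thm:SP}. Hence $W'=x+B+K+aV=W$, which proves Theorem~\ref{thm:main}. \qed

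\end{document}
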